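\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{TheoremMain}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definitions}[thm]{Definitions}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{On the irreducibility of Quot schemes on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
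We classify the irreducible Quot schemes of split vector bundles on $\P^n$, for $n=2$ and for all $n\geq 4$, in characteristic zero.
The bundle and the Hilbert polynomial are arbitrary, and the criterion consists of two explicit inequalities.
Equivalently, we determine when the lexicographic component is the whole Quot scheme.
In these dimensions, this answers a question of Skjelnes--Smith on Hilbert schemes together with its counterpart in every rank.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert schemes of $\P^n$, and more generally the Quot schemes of direct sums of line bundles, can have arbitrary singularities \cite{Vakil}, and few statements hold for all of them.
They are connected \cite{Hartshorne,Pardue}.
For $n\geq 2$ they also have a canonical irreducible component, the lexicographic component, because the lexicographic point is smooth.
This was proved by Reeves and Stillman \cite{ReevesStillman} for Hilbert schemes and by Ramkumar \cite{RamkumarQuot} for Quot schemes.
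Ramkumar and Sammartano \cite{RamkumarSammartano} showed that the analogous statement fails for standard graded Hilbert schemes.

The first question about a canonical component is whether there are any others.
Skjelnes and Smith \cite{SkjelnesSmith} classified the smooth Hilbert schemes, and asked which Hilbert schemes are irreducible and how their result extends to Quot schemes.
The smooth Quot schemes have since been classified in \cite{SSS} for trivial bundles and in \cite{RamkumarQuot} for split bundles.
Beyond the smooth cases, irreducibility has been decided in particular families: points \cite{CEVV,EllingsrudLehn,JelisiejewSivic}, space curves of almost maximal genus \cite{ChenNollet}, and Hilbert schemes with two Borel-fixed points \cite{RamkumarTwo}.
In this paper we decide it for every split bundle and every Hilbert polynomial, when $n=2$ or $n\geq 4$.

Let $E=\bigoplus_{i=1}^r\OO_{\P^n}(-a_i)$ with $a_1\leq\dots\leq a_r$.
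For a partition $\lambda$ with parts at most $n$, set $P_\lambda(t)=\sum_i\binom{t+\lambda_i-i}{\lambda_i-1}$.
For $1\leq q\leq r$, a subsheaf of $E$ has {\bf type} $(q,\lambda)$ if its Hilbert polynomial is
$$
\sum_{i=1}^q\binom{t-a_i+n}{n}-P_\lambda(t-a_q).
$$
Every nonzero subsheaf has a unique type.
Let $\QQ=\QQ^\lambda_q(E)$ be the Quot scheme of the quotients of $E$ whose kernel has type $(q,\lambda)$; thus $\QQ_1^\lambda(\OO)=\Hilb^{P_\lambda}(\P^n)$.
Using exponents for repeated parts, write
$$
\lambda=(n^c,\nu,1^d),\qquad\text{where the parts of $\nu$ lie between $2$ and $n-1$},
$$
and set $\delta=c+a_q-a_{q-1}$ when $q\geq2$. Define
$$
\gamma=\begin{cases}
\max(1,s-1)&\text{if $\nu=(\mu,a^s,2)$ with $a\geq2$, $s\geq1$ and all $\mu_i>a$},\\
\max(1,\delta)&\text{if $q\geq2$ and $\nu=(2)$},\\
\max(1,\delta-1)&\text{if $q\geq 2$, $n=2$ and $c\geq1$},\\
\infty&\text{otherwise}.
\end{cases}
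$$
Set $\beta=\infty$ for $n=2$. For $n\geq4$, define $\beta$ by the first line that applies:
$$
\beta=\begin{cases}
7&\text{if $q=1$, and either $\nu=\emptyset$, or $\nu=(2)$ and $n=4$},\\
6&\text{if $q=1$ and $\nu=(2)$},\\
3&\text{if $q=1$ and any two parts of $\nu$ differ by at most $1$},\\
3&\text{if $q\geq2$ and $\nu$ has no part smaller than $n-2$},\\
2&\text{otherwise}.
\end{cases}
$$

\begin{mainthm}
Let $n=2$ or $n\geq4$. The Quot scheme $\QQ_q^\lambda(E)$ is irreducible if and only if $d<\gamma$ and $d\leq\beta$.
\end{mainthm}

For instance, the Hilbert scheme of a line and seven points is irreducible in $\P^4$ and reducible in $\P^5$.

A general point of the lexicographic component is built from a very special subscheme, called a flag, and $d$ isolated points.
The two inequalities exclude the two ways in which a kernel can avoid this component.
In Section \ref{SectionKernels} we show that all kernels come from a flag and a sheaf of length $d$ exactly when $d<\gamma$.
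It remains to decide when every such sheaf can be pulled apart into $d$ points off the flag.
This is the problem of detaching embedded points, which Chen and Nollet \cite{ChenNollet} solved up to length $3$ on local complete intersections of codimension $2$.
We treat flags in Section \ref{SectionThreePoints} and the exceptional case of a line in Section \ref{SectionLine}.
The obstructions showing that $\beta$ is sharp are given in Section \ref{SectionClassification}.
We do not treat $n=1$, and we do not settle $n=3$; see Remark \ref{RemarkP3}.

\section{Preliminaries}

We work over an algebraically closed field $\kk$ of characteristic zero, with $n\geq2$, and $S$ is the homogeneous coordinate ring of $\P^n$.
We identify a point of $\QQ$ with its kernel $K\subseteq E$.
After a twist, we assume $a_q+c=0$, and we set $F=\bigoplus_{i<q}\OO(-a_i)$.
Then $K$ has the Hilbert polynomial of $F\oplus\OO$, minus $P_\nu+d$.
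For $q\geq 2$, the smallest summand of $F$ is $\OO(\delta)$.

The saturated lexicographic ideal $L(\lambda)\subseteq S$ gives a quotient with Hilbert series
\begin{equation}\label{EquationSeries}
\sum_i \frac{z^{i-1}}{(1-z)^{\lambda_i}}.
\end{equation}
Set $N(\lambda)=\bigoplus_{i<q}S(-a_i)\oplus L(\lambda)(-a_q)$.
We use the following versions for modules of the theorems of Macaulay and Gotzmann.

\begin{itemize}
\item[(M)] \cite{Hulett} Every graded submodule $N\subseteq\bigoplus S(-a_i)$ has the Hilbert function of a lexicographic submodule. In particular, if its sheaf has type $(q,\lambda)$, then $\dim N_t\leq\dim N(\lambda)_t$ for all $t$.
\item[(G)] \cite[Theorem 4.2]{Gasharov} Let $M$ be the quotient of a free module generated in degrees $\leq l$ by a submodule generated in degrees $\leq t$, where $t>l$. Suppose that $\dim M_t=P_\kappa(t-l)$ for a partition $\kappa$ with at most $t-l$ parts. Then $\dim M_{t+1}\leq P_\kappa(t+1-l)$, and equality implies $\dim M_i=P_\kappa(i-l)$ for all $i\geq t$.
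\end{itemize}

Let $K^\circ$ be the largest subsheaf of $E$ that contains $K$ with finite colength.
It lies in $K^{**}$, so it does not depend on the embedding of $K$ in a vector bundle.

Suppose that $\nu\ne\emptyset$ has smallest part $b$, and set $e=n-b$.
A {\bf flag} of type $\nu$ is a subscheme $Y\subseteq\P^n$ with ideal
\begin{equation}\label{EquationFlag}
I_Y=(\ell_1,\ f_1\ell_2,\ f_1f_2\ell_3,\ \ldots,\ f_1\cdots f_{e-1}\ell_e,\ f_1\cdots f_e).
\end{equation}
Here the $\ell_i$ are independent linear forms, and $f_i\notin(\ell_1,\ldots,\ell_i)$ is a form whose degree is the multiplicity of $n-i$ in $\nu$.
The flag of type $\emptyset$ is the empty scheme.
These are the subschemes defined by the residual flags of \cite{SkjelnesSmith}.
The data \eqref{EquationFlag} are parametrized by a tower of projective bundles.
Writing $I_Y=(\ell_1)+f_1I'$, we have an exact sequence
$$
0\to \big(S/((\ell_1)+I')\big)(-\deg f_1)\to S/I_Y\to S/(\ell_1,f_1)\to0.
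$$
By induction, $Y$ has Hilbert polynomial $P_\nu$ and $S/I_Y$ has depth at least $b$.
The same bound on the depth holds for $S/fI_Y$, for any nonzero form $f$.

\section{The kernels parametrized by the Quot scheme}\label{SectionKernels}

The goal of this section is to explain the number $\gamma$.
Set $\lambda'=(n^c,\nu)$ and
$$
\varepsilon_K(t)=\dim N(\lambda')_t-h^0(K(t)).
$$

\begin{lemma}\label{LemmaMonotone}
For $K\in\QQ$, the function $\varepsilon_K$ is nondecreasing, with values between $0$ and $d$. The length of $K^\circ/K$ is at most $d$.
\end{lemma}

\begin{proof}
Let $N=H^0_*(K)$ and let $\ell$ be a general linear form.
Then $N/\ell N$ is a submodule of $H^0_*(E)/\ell H^0_*(E)$, and its partition is obtained by subtracting $1$ from each part of $\lambda'$.
By (M) and \eqref{EquationSeries}, its Hilbert function is at most the first difference of that of $N(\lambda')$.
Hence $\varepsilon_K$ is nondecreasing. It equals $0$ for $t\ll0$ and $d$ for $t\gg0$.
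The same argument gives $\varepsilon_{K^\circ}\geq0$, which is the last claim.
\end{proof}

The next two lemmas are essentially contained in \cite{SkjelnesSmith,Staal} for Hilbert schemes and in \cite[Theorems C and D]{RamkumarQuot} in general. We prove the forms that we need.

\begin{lemma}\label{LemmaNoOnes}
If $d=0$, then every $K\in\QQ$ is of the form $F'\oplus K'$, where $F'\cong F$ is a direct summand of $E$ and $K'\cong\II_Y$ for a flag $Y$ of type $\nu$.
A family of such kernels over a discrete valuation ring has the same form, for a flat family of flags.
\end{lemma}

\begin{proof}
We have $\varepsilon_K=0$.
So $K$ contains the summands of $E$ with $a_i<a_q$ and, modulo these, at least $\#\{i<q:a_i=a_q\}$ independent sections of degree $a_q$.
This gives $F'$.
The complement $K'$ is torsion free of rank $1$, so $K'\cong\II_Y$, where $Y$ has the Hilbert function of $S/L(\nu)$.
If $\nu\ne\emptyset$, then $Y$ lies in a hyperplane by \eqref{EquationSeries}.
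Applying the lemma to the ideal of $Y$ in this hyperplane, by induction on $n$, we get \eqref{EquationFlag}.

In a family the Hilbert function is constant, so sections lift and $F'$ extends.
The double dual of the complement is a line bundle.
The inclusion in the double dual remains injective on the special fiber, because it is generically an isomorphism there and $K'$ is torsion free.
Thus its cokernel is flat.
\end{proof}

\begin{definitions}
Let $\LL^\circ\subseteq\QQ$ be the locus where $K^\circ/K$ is the structure sheaf of $d$ distinct points at which $E/K^\circ$ is locally free, and let $\LL$ be its closure.

A surjection $\varphi:F\oplus\II_Y\to M$, with $Y$ a flag and $M$ of finite length, is {\bf detachable} if it is a limit of surjections onto reduced sets of points disjoint from the flag. The flag is allowed to move.
\end{definitions}

The locus $\LL$ is the lexicographic component, see \cite[Theorem D]{RamkumarQuot}.

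\begin{lemma}\label{LemmaComponent}
The locus $\LL$ is an irreducible component of $\QQ$.
A kernel $K$ lies in $\LL$ if and only if $K^\circ/K$ has length $d$ and $K^\circ\cong F\oplus\II_Y\to K^\circ/K$ is detachable.
\end{lemma}

\begin{proof}
By Lemma \ref{LemmaNoOnes}, a point of $\LL^\circ$ is given by a flag, an injection $F\oplus\OO\to E$, and one-dimensional quotients of the fibers at $d$ points.
So $\LL^\circ$ is irreducible.
Near each of these points $x$ we have $E/K\cong\OO^{r-q}\oplus\kk(x)$.
Since $\mathrm{Ext}^1(\kk(x),\OO)=0$, the projection onto $\OO^{r-q}$ lifts to any deformation, and its kernel is a flat family of points.
Hence $\LL^\circ$ is open.
For the second claim, the condition is sufficient because the injection $F\oplus\OO\to E$ can be kept fixed while $\varphi$ moves.
It is necessary by Lemma \ref{LemmaNoOnes}, applied to the limit of the sheaves $K_t^\circ$ along a family $K_t\in\LL^\circ$.
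\end{proof}

\begin{prop}\label{PropositionGap}
Let $n\ne3$ and $d<\gamma$. Then $K^\circ/K$ has length $d$ for all $K\in\QQ$.
\end{prop}

\begin{proof}
We may assume $d\geq1$.
Note that a subsheaf of $E$ of rank $i$ projects injectively to a sum of $i$ summands of $E$.
If its degree is the largest possible, namely $-(a_1+\cdots+a_i)$, then this projection is an isomorphism in codimension $1$, and the double dual of the subsheaf is a direct summand of $E$.
This settles the case $n=2$, $c=0$, while the case $n=2$, $q=1$ is trivial.
The projection also shows that $K$ embeds in $F\oplus\OO(\delta)$, where we set $\delta=0$ if $q=1$.
So we assume from now on that $E=F\oplus\OO(\delta)$ and $c=\delta$.

Case 1: Suppose that $n\geq4$ and that $\nu$ has no part equal to $2$.
The partition of $K^\circ|_H$, for a general hyperplane $H$, has no part equal to $1$.
Thus $H^1_*(K^\circ|_H)=0$ by Lemma \ref{LemmaNoOnes} and the bound on the depth.
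As $E/K^\circ$ has no closed associated points, $H^1(K^\circ(t))=0$ for $t\ll0$, and hence for all $t$.
So the first difference of $h^0(K^\circ(t))$ is $h^0(K^\circ|_H(t))$, which is the first difference of $\dim N(\lambda')_t$.
Therefore $\varepsilon_{K^\circ}=0$, as required.

Case 2: Suppose that $\nu=(\mu,a^s,2)$, so that $d\leq s-2$.
Let $m$ be the number of parts of $\mu$, and set $\hat\nu=(\mu,a+1)$.
The series \eqref{EquationSeries} of $\hat\nu$ and $\nu$ differ by
\begin{equation}\label{EquationDifference}
z^{m+s}\left(\frac1{(1-z)^{a+1}}-\frac1{(1-z)^2}\right),
\end{equation}
which vanishes in degrees $\leq m+s$.
Let $j\geq0$ be minimal with $\varepsilon_K(m+j+2)\leq j$, and set $t=m+j+1$.
By Lemma \ref{LemmaMonotone} we have $j\leq d$ and $\varepsilon_K(t)=\varepsilon_K(t+1)=j$.
The partition $\kappa=(n^\delta,\hat\nu,1^j)$ has $t+\delta$ parts.
Since $t+1\leq m+s$, the module $H^0_*(E)/H^0_*(K)$ has dimensions $P_\kappa(t+\delta)$ and $P_\kappa(t+1+\delta)$ in degrees $t$ and $t+1$.
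By (G), the subsheaf $\hat K\subseteq K$ generated by $H^0(K(t))$ has type $(q,\kappa)$.

Case 1 and Lemma \ref{LemmaNoOnes} apply to $\hat K$.
They show that $E/\hat K^\circ\cong\OO_{\hat Y}(\delta)$, where the ideal of $\hat Y$ is a form times the ideal of a flag, and that this sheaf has depth at least $a\geq2$ at closed points.
Consider its subsheaf $G=K^\circ/\hat K^\circ$.
By \eqref{EquationDifference}, the Hilbert polynomial of $G$ is that of $\II_{\P^1/\P^a}(-m-s)$, minus $d'=d-\mathrm{length}(K^\circ/K)$.
So $G$ is pure of dimension $a$ and multiplicity $1$.
Hence $G\cong\II_Z(-i)$ on a linear space $\P^a$, where $Z$ has codimension at least $2$.
Comparing polynomials, $Z$ is finite of length $d'$ if $a=2$, and $Z$ contains a line with colength $d'$ if $a\geq3$.
In both cases, $G$ has colength $d'$ in a pure sheaf $G^+$.
By the bound on the depth, the inclusion of $G$ in $E/\hat K^\circ$ extends to $G^+$.
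Then $G^+/G\subseteq E/K^\circ$, which forces $d'=0$.

Case 3: Suppose that $n\geq4$ and $\nu=(2)$.
By Lemma \ref{LemmaNoOnes}, the restriction of $K$ to a general $\P^{n-2}$ is $F\oplus\OO$.
A reflexive sheaf on a projective space of dimension at least $3$ splits if its restriction to a general hyperplane splits.
Indeed, $H^1_*$ vanishes as in Case 1, so the splitting lifts to a map from a split bundle whose determinant is a nonzero constant.
Applying this twice, we get $K^{**}\cong F\oplus\OO$.
Then $K^{**}/K^\circ\cong\OO_{\P^1}(i)$ for a line $\P^1$ and some $i\leq d$.
If $q\geq2$, then $i<\delta$, so $F$ maps to zero.
In any case $\OO$ surjects onto $\OO_{\P^1}(i)$, so $i=0$, as required.

Case 4: Suppose that $n=2$, $q\geq2$ and $d\leq\delta-2$.
Write $E=\bigoplus\OO(b_i)$, so that $b_i\geq\delta$.
On a general line, the vector bundle $K^\circ$ restricts to $\bigoplus\OO(b_i-c_i)$, with $c_i\geq0$ and $\sum c_i=\delta$.
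Bounding sections by restriction to the line gives $\chi(K^\circ)\leq\sum\chi(\OO_{\P^2}(b_i-c_i))$, whence
$$
d\ \geq\ \chi(F\oplus\OO)-\sum_i\chi(\OO_{\P^2}(b_i-c_i))\ =\ \sum_i c_i(b_i-\delta)+\sum_{i<j}c_ic_j.
$$
The right side is at least $\delta-1$ unless the splitting type is that of $F\oplus\OO$.
So this is the splitting type, and it has a gap of size $\delta\geq2$.
By the theorem of Grauert--M\"ulich--Spindler \cite[II, Theorem 2.1.4]{OSS}, such a gap yields a subsheaf of $K^\circ$ with the rank and degree of $F$.
By the first paragraph, its double dual is a summand $F'\cong F$ of $E$, hence of $K^\circ$.
Thus $K^\circ\cong F\oplus\OO$, as required.
\end{proof}

\begin{prop}\label{PropositionGapSharp}
If $d\geq\gamma$, then $\QQ$ is reducible.
\end{prop}

\begin{proof}
It suffices to find $K=K^\circ$ of type $(q,(n^c,\nu,1^\gamma))$: by Lemma \ref{LemmaComponent}, its subsheaves of colength $d-\gamma$ are points of $\QQ\setminus\LL$.

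Let $\nu=(\mu,a^s,2)$.
In $\P^{a+1}$, take the union of a smooth hypersurface of degree $s$ of a hyperplane and a line not in that hyperplane, meeting the hypersurface if and only if $s\geq2$.
Its partition is $(a^s,2,1^\gamma)$.
Multiplying an ideal of $\P^i$ by a form of degree $j$ prefixes $j$ parts equal to $i$ to its partition, and creates no closed associated points.
Alternating this operation with the inclusions $\P^i\subseteq\P^{i+1}$, we obtain $X\subseteq\P^n$ with partition $(\nu,1^\gamma)$, and we take $K=F\oplus\II_X$.

In the remaining cases, write $F=F_1\oplus\OO(\delta)$, fix a line $\Lambda$, and take $K=F_1\oplus K_1$ with $K_1\subseteq\OO(\delta)\oplus\OO(c)$ as follows.
For $\nu=(2)$, let $K_1$ be $\II_\Lambda(\delta)\oplus\OO$ if $\delta\geq1$, and the kernel of a surjection $\OO^2\to\OO_\Lambda(1)$ if $\delta=0$.
For $n=2$ and $c\geq1$, let $K_1$ be $\OO(\delta-1)\oplus\OO(1)$ if $\delta\geq2$, and the kernel of a surjection $\OO(1)^2\to\OO_\Lambda(2)$ if $\delta=1$.
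\end{proof}

\section{Detaching at most three points from a flag}\label{SectionThreePoints}

We now study quotients of finite length in an affine chart.
Let $R$ be a polynomial ring with maximal ideal $\mm$ at the origin, and let $\varphi:G\to M$ be a surjection of finitely generated $R$-modules, with kernel $K$ and with $M$ supported at the origin.
We say that $\varphi$ is {\bf cleavable} if it is a limit of quotients of $G$ supported at two or more points.
This is a closed condition.
The first lemma adapts to modules the ray families of Casnati, Jelisiejew and Notari \cite{CJN}.

\begin{lemma}\label{LemmaRay}
Assume $\dim_\kk M\geq2$.
Let $\pp\subseteq\mm$ be an ideal with $R/\pp=\kk[u]$ and $u\in\mm$, and let $\theta:G\to\kk[u]$ be $R$-linear.
If some $\sigma\in G$ satisfies $\pp\sigma\subseteq K$ and $\theta(\sigma)\notin\theta(K)$, then $\varphi$ is cleavable.
\end{lemma}

\begin{proof}
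Choose $g\in K$ such that $\theta(g)$ generates $\theta(K)$.
The module $\theta(G)/\theta(K)$ is cyclic and supported at $u=0$.
After replacing $\sigma$ by an element of $R\sigma+K$, we may thus assume $u\theta(\sigma)=\theta(g)\ne0$.
Set $J=K\cap\ker\theta$ and $K_t=J+R(g-t\sigma)$.
Since $\pp(g-t\sigma)\subseteq J$, the map $\theta$ identifies $K_t/J$ with the ideal generated by $(u-t)\theta(\sigma)$.
So $K_t$ has constant colength and $K_0=K$.
For general $t$, the quotient $G/K_t$ has length $1$ at the point $u=t$ of $V(\pp)$.
\end{proof}

When $G$ is an ideal, we always take $\theta$ to be restriction to the curve $V(\pp)$.
For a vector $A\in R_1^*$, we denote by $A^j$ the functional on $R$ that evaluates the homogeneous part of degree $j$ at $A$.

\begin{lemma}\label{LemmaSmall}
Assume $\dim_\kk M\geq2$, and let $\sigma\in G$ satisfy $\dim_\kk\mm\varphi(\sigma)\leq1$. Then $\varphi$ is cleavable in each of the following cases:
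\begin{enumerate}
\item some $R$-linear map $\theta:G\to R$ has $\theta(K)\subseteq\mm$ and $\theta(\sigma)\notin\mm$;
\item $G\subseteq\mm$ is an ideal and $\sigma\notin K+\mm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator of $\varphi(\sigma)$ has colength at most $2$, so it contains the ideal $\pp$ of a line.
In case (1), apply Lemma \ref{LemmaRay}.

In case (2), choose $A$ with $A^1(K)=0$ and $A^1(\sigma)=1$, and write $A^1=\pi\circ\varphi$ on $G$.
If $\mm M=0$, apply Lemma \ref{LemmaRay} to the line spanned by $A$.
Otherwise, choose $0\ne\xi\in\mm M$ with $\mm\xi=0$ and $\mm\varphi(\sigma)\subseteq\kk\xi$.
Let $x\in R_1$ act on $M$ by $\eta\mapsto x\eta+tA(x)\pi(\eta)\xi$, and set $\varphi_t(h)=\varphi(h)+tA^2(h)\xi$.
These operators commute and are nilpotent, and $\varphi_t$ is $R$-linear for the new action.
We still have $\mm\varphi_t(\sigma)\subseteq\kk\xi$, while $\varphi_t(\sigma^2)=\varphi(\sigma^2)+t\xi$.
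So we may assume $\varphi(\sigma^2)\ne0$.
The annihilator of $\varphi(\sigma)$ is then $\pp+(u^2)$.
It contains $K$ and does not contain $\sigma$, so Lemma \ref{LemmaRay} applies.
\end{proof}

\begin{lemma}\label{LemmaEliminate}
Let $R=R'[x]$ and $G=(x)+fI'R$, where $0\ne f\in R'$ and $I'\subseteq\mm\cap R'$ is an ideal of $R'$.
Define $\psi:I'\to M$ by $\psi(h)=\varphi(fh)$.
If $\psi(I')$ generates $M$ over $R$, then $\psi$ is surjective, and every deformation of $\psi$ over $R'$ is induced by a deformation of $\varphi$.
\end{lemma}

\begin{proof}
To give $\varphi$ is to give $\psi$ and $\eta=\varphi(x)$ with $x\psi(h)=fh\eta$ for $h\in I'$.
The hypothesis gives $xM\subseteq I'M$, so $\psi$ is surjective by Nakayama's lemma.
Write $\eta=\psi(h_0)$; then $x$ acts on $M$ as $fh_0$.
Given a deformation $\psi_t$, let $x$ act as $fh_0$ and set $\eta_t=\psi_t(h_0)$.
\end{proof}

For the rest of the section, $G=R^{q-1}\oplus I$, where $I$ is the ideal of a flag $Y$ of type $\nu$ in a general affine chart.

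\begin{prop}\label{PropositionShort}
If $\dim_\kk M=1$, then $\varphi$ is a limit of quotients of $G$ supported off $Y$.
If $\dim_\kk M\geq2$ and $\dim_\kk\mm M\leq1$, then $\varphi$ is cleavable.
\end{prop}

\begin{proof}
Suppose $\varphi(I)\ne M$.
In length $1$, the map $\varphi$ factors through $R^{q-1}$ and moves freely.
In higher length, lift a nonzero functional on $M/(\mm M+\varphi(I))$ to a map $G\to R^{q-1}\to R$ and apply Lemma \ref{LemmaSmall} (1).
If $\varphi(I)=M$, it suffices to deform $\varphi|_I$, so we may assume $G=I$.

We use induction on $n$.
If $I$ is principal at the origin, then $M$ is the ring of a scheme of length at most $2$, and the claims are clear.
Otherwise write $I=(x)+fI'R$ with $x=\ell_1$ and $f=f_1$, as in \eqref{EquationFlag}.
If $I'\not\subseteq\mm$, replace the pair $f,I'$ by $1,(f)$; this does not change $I$ near the origin.
If $\varphi(fI')$ generates $M$, we conclude by Lemma \ref{LemmaEliminate} and induction.
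If it does not, then $x\notin K+\mm^2$, because $I\cap\mm^2\subseteq\mm x+fI'R$.
In length $1$, the map $\varphi$ is then the limit of the evaluations at points of the $x$-axis.
In higher length, apply Lemma \ref{LemmaSmall} (2) with $\sigma=x$.
\end{proof}

Up to length $3$, only the cyclic modules of length $3$ remain. They are governed by the scheme
$$
\Sigma=\left\{\rank\begin{pmatrix}x&y_1&y_2\\ fz_0&z_1&z_2\end{pmatrix}\leq1\right\}\subseteq\A^7.
$$

\begin{lemma}\label{LemmaMatrices}
Let $B$ be a local $\kk$-algebra of length $3$.
Every morphism from $\Spec B$ to $\Sigma$, or to the variety of $2\times3$ or $2\times2$ matrices of rank at most $1$, is a limit of morphisms from disconnected schemes of length $3$.
\end{lemma}

\begin{proof}
The claim is clear at smooth points of the target, since $B$ is smoothable.
The $2\times2$ case follows from the $2\times3$ case by adding a zero column.
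Away from the origin, $\Sigma$ is locally either smooth or the product of a smooth variety and one of the two varieties of matrices.
So we may assume that the closed point maps to the origin of $\Sigma$ or of the variety $\Sigma_0$ of $2\times3$ matrices.
Let $T$ be the zero set of the quadratic parts of the equations. Thus $T=\Sigma_0$ for $\Sigma_0$, and
$$
T=\{x=0,\ y_1z_2=y_2z_1\}\cup\{z_1=z_2=0\}
$$
for $\Sigma$.
For a general point $N$ of any component of $T$, there is an arc $tN(t)$ in the target with $N(0)=N$.
In the case of $\Sigma$, it is found by solving the equations for $x$, respectively for $z_1,z_2$.

If $B=\kk[u]/(u^3)$, the morphism is $uN+u^2N'$, with $N\in T$ and $N'$ arbitrary.
We may assume that $N$ is general in a component of $T$.
The morphism is then the limit of $uN(t)+u(u-t)N'$, defined on $\kk[u]/(u^2(u-t))$.

If $B=\kk[u,v]/(u,v)^2$, the morphism is $uN+vN'$, with $N,N'$ arbitrary.
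Three arcs $tN_i(t)$ define the morphism $tN_0+u(N_1-N_0)+v(N_2-N_0)$ on $\kk[u,v]/(u^2-tu,uv,v^2-tv)$.
So it suffices to write a general plane $\langle N,N'\rangle$ as $\langle N_1-N_0,N_2-N_0\rangle$ with $N_i\in T$.
For $\Sigma_0$, a general pencil of $2\times3$ matrices lies in the span of three matrices of rank $1$, and we rescale these.
For $\Sigma$, choose $N$ in the plane with $x=0$.
Write $N=N_1-N_0$ in a general way with $N_0,N_1$ in the first component of $T$.
A unique vector $N''$ of the plane makes $z_1,z_2$ vanish at $N_2=N_0+N''$, and it is independent of $N$.
\end{proof}

\begin{prop}\label{PropositionCyclic}
Let $n\geq4$ and $\nu\ne(3,2)$.
Assume that $q=1$ and any two parts of $\nu$ differ by at most $1$, or that $q\geq2$ and $\nu$ has no part smaller than $n-2$.
If $M$ is cyclic of length $3$, then $\varphi$ is a limit of quotients supported at two or more points, provided the flag is allowed to move.
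\end{prop}

\begin{proof}
This is clear if $\nu=\emptyset$.
Otherwise $I=(\ell_1,\ldots,\ell_{e-1},f\ell_e,fg)$, where $g=f_e$ and $f=1$ if all parts of $\nu$ are equal.
Identify $M$ with a quotient ring $B$ of $R$ in such a way that one of the generators of $G$ maps to $1$; we choose a generator of $I$ if possible.
Regard the classes in $B$ of the $\ell_i$, of $g$, and of $f$ if $f\ne1$, together with the images of the other generators, as unknowns subject to the syzygies of $I$.
These syzygies are described recursively in the proof of Lemma \ref{LemmaEliminate}.
Set $z_1=\varphi(f\ell_e)$ and $z_2=\varphi(fg)$.
The solutions form one of the following schemes, up to a factor which is an affine space.
\begin{itemize}
\item If $z_1=1$ or $z_2=1$, or if $f=1$ and $\varphi(I)=M$, we get a point.
\item If $f\ne1$ and $\varphi(\ell_i)=1$ for some $i<e$, we get the condition that the matrix with rows $(\ell_i,\ell_e,g)$ and $(f,z_1,z_2)$ has rank at most $1$.
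\item If $\varphi(I)\ne M$, then $q\geq2$, so $e\leq2$. We get the same condition on the rows $(\ell_1,g)$ and $(z_1,z_2)$ if $e=1$, and on the rows $(\ell_1,\ell_2,g)$ and $(f\varphi(\ell_1),z_1,z_2)$ if $e=2$.
\end{itemize}
By Lemma \ref{LemmaMatrices}, our solution deforms to a solution in a family of algebras $B_t$ whose general member is not local.

It remains to realize this solution by a family of flags.
Take the $\ell_i$ as affine coordinates, and also $g$ if it is linear.
Polynomials of degree $\leq2$ surject onto $B$, and so do those of degree $\leq1$ unless $\Spec B$ lies on a line.
If $\Spec B$ lies on a line and $f$ is linear, we first perturb $f$ by a general linear form vanishing on the line, which leaves the solution unchanged.
Such forms make up a space of dimension $n-1$, whereas we have chosen at most $n-2$ coordinates, since $\nu\ne(3,2)$.
So in this case $f$ can be taken as a further coordinate.
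Now map the chosen coordinates to their prescribed values in $B_t$, and lift the remaining ones arbitrarily.
By the surjectivity above, those of $f,g$ that are not coordinates or constants can be deformed, within their degrees, so as to take the prescribed values.
\end{proof}

\section{Detaching points from a line}\label{SectionLine}

In this section $R=\kk[y_1,\ldots,y_p,w]$, $U=\langle y_1,\ldots,y_p\rangle$ and $I=(U)$.
Let $\varphi:I\to M$ be a quotient of length $d$ supported at the origin, where
\begin{equation}\label{EquationRange}
2\leq d\leq6,\qquad\text{or}\qquad d=7\ \text{ and }\ p\leq3.
\end{equation}
We prove that $\varphi$ is cleavable, arguing according to the sequence $h=(h_1,h_2,\ldots)$, where $h_i=\dim\mm^{i-1}M/\mm^iM$.
By Lemma \ref{LemmaEliminate} we may assume $h_1=p$, that is, $K\subseteq\mm I=I\cap\mm^2$.
The case $p=1$ follows from the irreducibility of the Hilbert scheme of points of the plane \cite{Fogarty}, so let $p\geq2$.
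The tangent cone of $R/K$ has Hilbert function $(1,h_1+1,h_2+1,\ldots)$, which is subject to (G).

\begin{lemma}\label{LemmaThin}
The quotient $\varphi$ is cleavable if $h_2\leq1$.
It is also cleavable if $h_i\leq1$ for $i\geq3$ and $\mm\varphi(z)\subseteq\mm^2M$ for some $0\ne z\in U$.
\end{lemma}

\begin{proof}
For the second claim, a general linear form $u$ satisfies $u\,\mm M=\mm^2M$.
Choose $\sigma\in z+\mm I$ with $u\varphi(\sigma)=0$.
Then $\mm\varphi(\sigma)$ lies in the kernel of $u$ on $\mm^2M$, which has dimension $h_3\leq1$, and Lemma \ref{LemmaSmall} (2) applies.

Now let $h_2\leq1$, so that $h_i\leq1$ for all $i\geq2$.
If $h_3=0$, Lemma \ref{LemmaSmall} (2) applies directly.
Otherwise, choose $0\ne z\in U$ with $u\varphi(z)\in\mm^2M$.
As $u$ maps $\mm M/\mm^2M$ bijectively to $\mm^2M/\mm^3M$, we get $\mm\varphi(z)\subseteq\mm^2M$.
\end{proof}

\begin{lemma}\label{LemmaTwoGenerators}
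If $p=2$, then $\varphi$ is cleavable.
\end{lemma}

\begin{proof}
Commuting triples of $d\times d$ matrices form an irreducible variety for $d\leq7$, see \cite{Han,JelisiejewSivic}.
So the quotients of $R^2$ of length $d$ form an irreducible variety of dimension $4d$.
The quotients of $I$ are cut out in it locally by the $d$ equations $y_1\varphi(y_2)=y_2\varphi(y_1)$, so all their components have dimension at least $3d$.
Suppose that $\varphi$ is not cleavable.
Then neither is the general point of a component through $\varphi$.
This point is supported on the line, since schemes of length at most $7$ are smoothable \cite{CEVV}, and it has $h_1=2$ and $h_2\geq2$ by the cases already treated.
To reach a contradiction, we show that the quotients at the origin with such a sequence $h$ form a family of dimension at most $3d-2$.

Set $K_j=K+\mm^jI$.
The ideal $K_2$ is homogeneous and depends on $h_2(5-h_2)$ parameters.
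Let $h^+$ be the codimension in $I_3$ of the cubics generated by its quadrics.
By (G), we have $h^+\leq3,4,6$ for $h_2=2,3,4$ respectively.
Moreover, if $(h_2,h^+)=(2,3)$, then the quadrics are those vanishing on a line of $\P^2$ through the point $V(U)$, so $K_2$ depends on one parameter.

If $j\geq2$ and $h_{j+1}\ne0$, then $h_i\leq2$ for $3\leq i\leq j$, and (G) allows no growth in these degrees.
Counting the generators of the ideal of initial forms degree by degree, we find that $K_j$ needs at most $g=5-h_2+h^+$ generators at the origin.
Given $K_j$, the ideal $K_{j+1}\supseteq\mm K_j$ thus depends on at most $h_{j+1}(g-1)$ parameters.
For $h_2=2$, the total is at most $6+4(d-4)$ or $1+5(d-4)$.
For $h_2=3,4,5$, it is at most $6+5(d-5)$, $4+6(d-6)$ and $0$ respectively.
All these numbers are at most $3d-2$.
\end{proof}

\begin{lemma}\label{LemmaTwoSteps}
If $h$ is $(p,2)$, $(3,3)$ or $(3,4)$, then $\varphi$ is cleavable.
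\end{lemma}

\begin{proof}
These quotients are parametrized by the Grassmannian of subspaces of $I_2$ of codimension $h_2$.
Take general points $v_1,\ldots,v_d$, and let $V\subseteq U\oplus I_2$ be the space of polynomials vanishing at them.
When we scale the points to the origin, the limit quotient corresponds to the space of quadratic parts of $V$.
We show that the resulting map to the Grassmannian has surjective differential, so that all these quotients are limits of $d$ points.

The tangent space of the target is $\mathrm{Hom}(V,\kk^d/U)$, and moving $v_a$ in the direction $\dot v_a$ gives the map $Q\mapsto-(dQ_{v_a}(\dot v_a))_a$.
We transpose this map and homogenize, writing $v_a=(y(v_a);\omega(v_a))\in\kk^p\times\kk^2$.
Surjectivity becomes the following statement.
\begin{quote}
Let $Q_1,\ldots,Q_d$ be quadrics containing the line $\Lambda=V(U)$ and all the points. If each $Q_a$ is singular at $v_a$ and $\sum_a y(v_a)\otimes Q_a=0$, then all $Q_a$ vanish.
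\end{quote}
This is an open condition on the vectors $v_a$, so one example suffices for each $h$.

Case $(p,2)$:
Take the points $(e_i;0)$, where $e_i$ is the standard basis, together with $(1,\ldots,1;\omega)$ and $(s_1,\ldots,s_p;\omega')$.
Here the $s_i$ are distinct and nonzero, and $\omega,\omega'$ are independent.
Write the quadrics of the last two points as
$$
Q=\sum_{i<j}\alpha_{ij}y_iy_j+\sum_i y_i\rho_i,\qquad Q'=\sum_{i<j}\alpha'_{ij}y_iy_j+\sum_i y_i\rho'_i,
$$
with $\rho_i,\rho_i'$ linear forms on $\kk^2$.
The quadric $Q+s_iQ'$ is singular at $(e_i;0)$.
This gives $\alpha_{ij}+s_i\alpha'_{ij}=\alpha_{ij}+s_j\alpha'_{ij}=0$, so $\alpha=\alpha'=0$, and also $\rho_i+s_i\rho_i'=0$.
Singularity at the last two points gives $\rho_i(\omega)=\rho'_i(\omega')=0$. Hence $Q=Q'=0$.

Case $(3,3)$:
Let $\{i,j,k\}=\{1,2,3\}$.
Take the points $(e_i;0)$ and $v_i=(e_j+e_k;\omega_i)$, with the $\omega_i$ pairwise independent.
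Write the quadric of $v_i$ as $Q_i=g_i(y)+\sum_l y_l\rho_{il}$; the form $g_i$ contains no squares.
Singularity at $v_i$ implies that $g_i$ does not contain $y_jy_k$ and that $\rho_{ij}(\omega_i)=\rho_{ik}(\omega_i)=0$.
The quadric $Q_j+Q_k$ is singular at $(e_i;0)$, so $\rho_{ji}+\rho_{ki}=0$ and $g_j+g_k$ does not contain $y_iy_j$ or $y_iy_k$.
It follows that $\rho_{ji}=0$ and $g_j=0$.
Thus $Q_i=y_i\rho_{ii}$, and this is zero because it vanishes at $v_j$ and $v_k$.

Case $(3,4)$:
Take $v_7=(e_3;0)$, general points $v_1,v_2,v_3$ with $(y_1,y_2)=(0,1)$, and general points $v_4,v_5,v_6$ with $(y_1,y_2)=(1,0)$.
For $a\in\{1,2,3,7\}$, the restriction of $Q_a$ to $y_1=0$ is a cone over a conic containing a line and three non-collinear points off that line.
So $y_1$ divides $Q_a$.
Likewise $y_2$ divides $Q_a$ for $a\in\{4,5,6,7\}$.
Let $\ell$ and $\ell'$ be general linear forms vanishing at $v_4,v_5,v_6$ and at $v_1,v_2,v_3$ respectively.
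Then $Q_7=c_7y_1y_2$ and
$$
Q_a=c_ay_1(\ell-\ell(v_a)y_2)\quad(a=1,2,3),\qquad Q_a=c_ay_2(\ell'-\ell'(v_a)y_1)\quad(a=4,5,6)
$$
for some scalars $c_a$.
The quadrics $y_1\ell$, $y_2\ell'$, $y_1y_2$ are independent.
In the relation $\sum y(v_a)\otimes Q_a=0$, the coefficient of $y_1\ell$ shows that $\xi=\sum_{a\leq3}c_av_a$ lies on $\Lambda$.
The second coordinate of the coefficient of $y_1y_2$ shows that $\ell(\xi)=0$.
The planes $\langle v_1,v_2,v_3\rangle$ and $\langle v_4,v_5,v_6\rangle$ meet $\Lambda$ at different points, so $\xi=0$ and $c_1=c_2=c_3=0$.
Symmetrically $c_4=c_5=c_6=0$, and then $c_7=0$.
\end{proof}

Four sequences remain, all with $p=3$, and for these we use inverse systems.
The ring $R$ acts on $D=\bigoplus_j I_j^*$ by $(x\circ\Phi)(g)=\Phi(xg)$, and $M^*\subseteq D$ is a submodule containing $D_1$.
Let $\Delta_j\subseteq D_j$ be the space of its leading forms of degree $j$, so that $\dim\Delta_j=h_j$ and $\Delta_2\subseteq M^*$.
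The {\bf rank} of a form $\Phi\in D_j$ is $\dim(R_1\circ\Phi)$.
Let $W\in R_1^*$ be the vector with $W(U)=0$ and $W(w)=1$, so $W^j=0$ in $D$.
For $l\in U^*$, let $lW^j$ be the form which vanishes on $I^2$ and maps $yw^j$ to $l(y)$.
It is the limit of $t^{-1}(W+tl)^{j+1}$.

\begin{lemma}\label{LemmaForms}
A form of rank $1$ and degree $j\geq3$ is either $A^j$ with $A\notin\langle W\rangle$, or $lW^{j-1}$.
A cubic of rank $2$ is a limit of cubics $A^3+B^3$.
\end{lemma}

\begin{proof}
Let $\Pi\subseteq R_1$ be the annihilator of the form, which is then a functional on $I_j/\Pi I_{j-1}$.
In rank $1$ we may assume that $\Pi$ is $\langle w,y_2,y_3\rangle$ or $U$, and this gives the two types.
In rank $2$ we may assume that $\Pi$ is $\langle w,y_3\rangle$ or $\langle y_2,y_3\rangle$.
In the first case, the form is a binary cubic.
In the second, it is a functional on $\langle y_1^3,y_1^2w\rangle\oplus Uw^2$, and a general one is $A^3+lW^2$.
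\end{proof}

\begin{lemma}\label{LemmaThreeSteps}
If $h$ is $(3,2,1)$, $(3,3,1)$ or $(3,2,2)$, then $\varphi$ is cleavable.
\end{lemma}

\begin{proof}
The module $M^*$ is given by a pair with $R_1\circ\Delta_3\subseteq\Delta_2$ and by arbitrary quadratic tails for the cubics.
So deformations of the pair lift to $\varphi$.
Suppose that
\begin{equation}\label{EquationCubes}
\Delta_3\subseteq\langle A^3,B^3\rangle\quad\text{and}\quad A^2\in\Delta_2,\qquad\text{where }A\notin\langle W\rangle\cup\langle B\rangle.
\end{equation}
Choose $u\in U$ and $u'\in R_1$ which do not vanish at $A$, with $u'$ vanishing at $B$.
Then Lemma \ref{LemmaRay} applies to $\sigma=uu'$ and the line spanned by $A$: the cubics kill $\pp\sigma$, while $A^2$ kills $K$ and $\pp$ but not $\sigma$.

Let $\Delta_3=\langle\Phi\rangle$.
If $\Phi$ has rank at most $2$, we deform it with constant rank by Lemma \ref{LemmaForms} and reach \eqref{EquationCubes}.
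Suppose that $\Phi$ has rank $3$.
The pairs $([x],\Phi)$ with $x\circ\Phi=0$ form a vector bundle over $\P(R_1)$, so after a deformation and a change of coordinates we have $w\circ\Phi=0$.
Then $w$ maps $M$ to the line $\mm^2M$, and acts on $M$ as a quadric $g(y)$, because $\Phi$ induces a surjection $\mathrm{Sym}^2U\to U^*$.
Hence $M$ is the maximal ideal of a subscheme of $\A^3$ of length $8$.
This scheme is smoothable \cite{CEVV}.
We translate the smoothing so that one point stays at the origin, and let $w$ act as $g(y)$.

Let $h=(3,2,2)$, and let $\Delta^+\supseteq\Delta_3$ be the space of cubics with $R_1\circ\Phi\subseteq\Delta_2$.
We deform to \eqref{EquationCubes} in each of three cases.
If $\Delta^+\ne\Delta_3$, then, by (G), the spaces $\Delta_2$ and $\Delta^+$ are spanned by the squares and the cubes of the points of a line of $\P^3$ through $W$.
The cubes trace a conic in the plane $\P(\Delta^+)$, so a general $\Delta_3\subseteq\Delta^+$ is spanned by two cubes.
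If $\Delta^+=\Delta_3$ contains a cubic $\Phi=\lim(A^3+B^3)$ of rank $2$, then $\Delta_2=\lim\langle A^2,B^2\rangle$.
The limit of $\langle A^3,B^3\rangle$ lies in $\Delta^+$, so it equals $\Delta_3$.
Finally, suppose that all nonzero cubics in $\Delta_3$ have rank $1$.
The corresponding maps $R_1\to\Delta_2$ have a common image or a common kernel.
By Lemma \ref{LemmaForms} this forces $\Delta_3=\langle l_1W^2,l_2W^2\rangle$, and we take $A=W+tl_1$ and $B=W+tl_2$.
\end{proof}

\begin{lemma}\label{LemmaFourSteps}
If $h=(3,2,1,1)$, then $\varphi$ is cleavable.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_4+\Phi_3+\cdots\in M^*$ have degree $4$. The form $\Phi_4$ has rank $1$.

Suppose $\Phi_4=A^4$, and choose $u\in U$ with $A(u)=1$.
For linear forms $x$ with $A(x)=0$ we have $\varphi(xu^2)=c(x)\varphi(u^4)$, with $c$ linear.
Let $\pp$ be generated by the polynomials $x-c(x)u^2$, and let $\sigma=u^2$.
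The coefficient of $u^2$ on the curve $V(\pp)$ is a functional in $A^2+D_1\subseteq M^*$, so Lemma \ref{LemmaRay} applies.

Suppose $\Phi_4=lW^3$. Then $lW\in\Delta_2$, and $U\circ\Phi_3\subseteq\Delta_2$ because $U\circ\Phi_4=0$.
Assume first that $U\circ\Phi_3\subseteq\langle lW\rangle$.
By symmetry, $\Phi_3(yy'w)=\alpha\, l(y)l(y')$ for some $\alpha\in\kk$ and all $y,y'\in U$.
Let $\sigma=wy'$ with $l(y')=1$.
Testing against $\Phi$ and $w\circ\Phi$, we find $(y-\alpha l(y)w^2)\sigma\in K$ for all $y\in U$.
If $\alpha\ne0$, take the curve $y=\alpha l(y)w^2$; if $\alpha=0$, take the curve $y=l(y)w^3$.
Its ideal kills $\varphi(\sigma)$.
On $I$, the coefficient of $w^3$, respectively $w^4$, along the curve is a nonzero multiple of $lW\in M^*$, so Lemma \ref{LemmaRay} applies.

Otherwise, $\Delta_2$ is spanned by $lW$ and $U\circ\Phi_3$.
Consider the map $\ker l\to\Delta_2$, $z\mapsto z\circ\Phi_3$, between spaces of dimension $2$.
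If it has a kernel, choose $z\ne0$ in it. If it is bijective, choose $z$ with $z\circ\Phi_3=lW$.
In both cases $\Delta_2$ vanishes on $zR_1$, because $(y\circ\Phi_3)(zx)=(z\circ\Phi_3)(yx)$ and $lW$ vanishes on $(\ker l)R_1$.
Thus $\mm\varphi(z)\subseteq\mm^2M$, and Lemma \ref{LemmaThin} applies.
\end{proof}

\begin{prop}\label{PropositionLine}
In the range \eqref{EquationRange}, every quotient of $I$ supported at the origin is cleavable.
\end{prop}

\begin{proof}
By Lemmas \ref{LemmaThin} and \ref{LemmaTwoGenerators} we may assume $h_1\geq3$ and $h_2\geq2$.
Then $h$ is one of $(3,2)$, $(4,2)$, $(3,3)$, $(3,4)$, $(3,2,1)$, $(3,3,1)$, $(3,2,2)$, $(3,2,1,1)$.
These are covered by Lemmas \ref{LemmaTwoSteps}, \ref{LemmaThreeSteps} and \ref{LemmaFourSteps}.
\end{proof}

\section{The irreducible Quot schemes}\label{SectionClassification}

We first show that the bounds of the last two sections cannot be improved.

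\begin{prop}\label{PropositionObstructions}
If $n\geq4$ and $d>\beta$, then $\QQ$ is reducible.
\end{prop}

\begin{proof}
By Lemma \ref{LemmaComponent}, it suffices to find a quotient of some $F\oplus\II_Y$ which has length $d$ and is not detachable.
We may assume $d=\beta+1$, since adding isolated points off $Y$ does not affect detachability.

Case $\beta=7$: Take a non-smoothable scheme $Z\subseteq\A^4$ of length $8$ \cite{CEVV}, placed off $Y$.

Case $\beta=6$:
Here $I=(y_1,\ldots,y_{n-1})$ with $n-1\geq4$.
Place $Z$ at the origin of $\Spec\kk[y]$, and let $M$ be its maximal ideal, with $w$ acting as zero.
In a family detaching $M$ we may keep the line fixed, by applying projective transformations.
The ideal $(y)\subseteq\kk[y]$ then surjects onto the nearby quotients, and the kernels define a smoothing of $Z$, a contradiction.

Case $\beta=3$:
We use a classical example of commuting matrices, see \cite{Guralnick}.
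Let $M$ have basis $\eta_1,\eta_2,\xi_1,\xi_2$, and let four coordinates act by
$$
y_1\eta_1=\xi_1,\qquad y_2\eta_2=\xi_2,\qquad w_1\eta_1=\xi_2,\qquad w_2\eta_2=\xi_1,
$$
all other products of a coordinate and a basis vector being zero.
The image of $R$ in $\mathrm{End}_\kk(M)$ has dimension $5$, so $M$ is not a limit of four points.
If $q\geq2$, then $M$ is a quotient of $F\oplus\II_Y$ at a point off $Y$.
If $q=1$ and $\nu_1\geq3$, take a general point of the largest component of a general flag, with $w_1,w_2$ among the coordinates along it.
If $q=1$ and $\nu=(2^s)$ with $s\geq2$, take a singular point of a plane curve.
In both cases, $I$ is locally generated by a regular sequence consisting of $y_1,y_2$ and elements that annihilate $M$.
Map $y_i$ to $\eta_i$ and the other generators to zero.

Case $\beta=2$, $q\geq2$:
At a general point of the smallest component of a general flag, $I=(y_1,\ldots,y_j)$ with $j\geq4$.
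Let $M=\kk[u,v]/(u,v)^2$, where $y_1,y_2$ act as $u,v$ and the other coordinates act as zero.
Let $e_1,\ldots,e_q$ be the basis of $R^q\supseteq R^{q-1}\oplus I$.
Map $e_1,y_3e_q,y_4e_q$ to $1,u,v$, and the other generators to zero.
The linear map
$$
I\to M^2,\qquad g\mapsto(\varphi(ge_1),\varphi(ge_q))
$$
sends $y_1,\ldots,y_4$ to independent vectors.
For three points off the flag, this map factors through evaluation at the points, so it has rank at most $3$.
By semicontinuity, $\varphi$ is not detachable.

Case $\beta=2$, $q=1$:
Set $i=n-\nu_1$.
Choose $f_i$ and $f_e$ to be coordinates in our chart, and the other forms in \eqref{EquationFlag} to be $1$ there.
Then $I=(x_1,\ldots,x_i,fy_1,\ldots,fy_j)$ in suitable coordinates, with $j=\nu_1-b+1\geq3$.
Let $M=\kk[u,v]/(u,v)^2$, where $f,y_1,y_2$ act as $u,u,v$ and the other coordinates act as zero.
Map $x_1,fy_3$ to $1,v$, and the other generators to zero.
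Let $\mathfrak a=(x_1,\ldots,x_i,f)$ be the ideal of the top-dimensional part of $Y$, and let $\mathfrak b=I:\mathfrak a$.
The map
$$
\mathfrak b\to M^2,\qquad g\mapsto(\varphi(x_1g),\varphi(fg))
$$
sends $x_1,y_1,y_2,y_3$ to the independent vectors $(0,u),(u,0),(v,0),(0,v)$.
A one-parameter family of flags comes, after a finite base change, from a family of data \eqref{EquationFlag}.
So the elements of $\mathfrak a$ and $\mathfrak b$ extend to families of ideals with $\mathfrak a_t\mathfrak b_t\subseteq I_t$, and we conclude as in the previous case.
\end{proof}

The classification now follows.

\begin{thm}\label{TheoremMain}
Let $n=2$ or $n\geq4$. The Quot scheme $\QQ_q^\lambda(E)$ is irreducible if and only if $d<\gamma$ and $d\leq\beta$.
\end{thm}

\begin{proof}
The conditions are necessary by Propositions \ref{PropositionGapSharp} and \ref{PropositionObstructions}.
Assume that they hold.
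By Proposition \ref{PropositionGap} and Lemma \ref{LemmaComponent}, we must show that every quotient $\varphi$ of $F\oplus\II_Y$ of length $d$ is detachable.
For $n=2$ we have $Y=\emptyset$, and the quotients of length $d$ of a vector bundle on a smooth surface form an irreducible variety \cite{EllingsrudLehn}.

Let $n\geq4$.
As long as $Y$ is fixed, the parts of $\varphi$ supported at different points can be deformed independently.
Parts of length $1$ move off $Y$ by Proposition \ref{PropositionShort}.
If $q=1$ and $\nu$ is $\emptyset$ or $(2)$, then the parts off $Y$ are smoothable, since $d\leq7$ \cite{CEVV}.
The parts of length at least $2$ on $Y$ are cleavable by Proposition \ref{PropositionLine}, and repeating this we detach $\varphi$.

In all other cases $d\leq3$.
If the quotient is cyclic of length $3$ and supported at one point, then $\beta=3$, and $\nu\ne(3,2)$ because $\gamma>3$.
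So Proposition \ref{PropositionCyclic} deforms it to a quotient with disconnected support.
Every other part of length at most $3$ satisfies $\dim_\kk\mm M\leq1$, and repeated use of Proposition \ref{PropositionShort} detaches it with $Y$ fixed.
\end{proof}

\begin{remark}\label{RemarkP3}
For $n=3$, the inequality $d<\gamma$ is still necessary by Proposition \ref{PropositionGapSharp}, but the obstructions of Proposition \ref{PropositionObstructions} need at least four variables.
A classification in this case would have to find the least $d$ for which $\Hilb^d(\P^3)$ is reducible.
This number lies between $12$ and $78$ \cite{DJNT,Iarrobino}, and our methods do not determine it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CEVV} D.~Cartwright, D.~Erman, M.~Velasco, B.~Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory 3 (2009).

\bibitem{CJN} G.~Casnati, J.~Jelisiejew, R.~Notari, \emph{Irreducibility of the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory 9 (2015).

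\bibitem{ChenNollet} D.~Chen, S.~Nollet, \emph{Detaching embedded points}, Algebra Number Theory 6 (2012).

\bibitem{DJNT} T.~Douvropoulos, J.~Jelisiejew, B.~I.~U.~N{\o}dland, Z.~Teitler, \emph{The Hilbert scheme of 11 points in $\A^3$ is irreducible}, in: Combinatorial algebraic geometry, Fields Inst. Commun. 80 (2017).

\bibitem{EllingsrudLehn} G.~Ellingsrud, M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).

\bibitem{Fogarty} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem{Gasharov} V.~Gasharov, \emph{Extremal properties of Hilbert functions}, Illinois J. Math. 41 (1997).

\bibitem{Guralnick} R.~Guralnick, \emph{A note on commuting pairs of matrices}, Linear Multilinear Algebra 31 (1992).

\bibitem{Han} Y.~Han, \emph{Commuting triples of matrices}, Electron. J. Linear Algebra 13 (2005).

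\bibitem{Hartshorne} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES 29 (1966).

\bibitem{Hulett} H.~Hulett, \emph{A generalization of Macaulay's theorem}, Comm. Algebra 23 (1995).

\bibitem{Iarrobino} A.~Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984).

\bibitem{JelisiejewSivic} J.~Jelisiejew, K.~\v{S}ivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, J. Reine Angew. Math. 788 (2022).

\bibitem{OSS} C.~Okonek, M.~Schneider, H.~Spindler, \emph{Vector bundles on complex projective spaces}, Progr. Math. 3, Birkh\"auser, 1980.

\bibitem{Pardue} K.~Pardue, \emph{Deformation classes of graded modules and maximal Betti numbers}, Illinois J. Math. 40 (1996).

\bibitem{RamkumarTwo} R.~Ramkumar, \emph{Hilbert schemes with two Borel fixed points}, J. Algebra 617 (2023).

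\bibitem{RamkumarQuot} R.~Ramkumar, \emph{Quot schemes on projective space}, arXiv:2611.34844.

\bibitem{RamkumarSammartano} R.~Ramkumar, A.~Sammartano, \emph{On the smoothness of lexicographic points on Hilbert schemes}, J. Pure Appl. Algebra 226 (2022).

\bibitem{ReevesStillman} A.~Reeves, M.~Stillman, \emph{Smoothness of the lexicographic point}, J. Algebraic Geom. 6 (1997).

\bibitem{SkjelnesSmith} R.~Skjelnes, G.~G.~Smith, \emph{Smooth Hilbert schemes: their classification and geometry}, J. Reine Angew. Math. 794 (2023).

\bibitem{SSS} R.~Skjelnes, G.~G.~Smith, M.~Stillman, \emph{Classifying smooth Quot schemes}, arXiv:2608.14424.

\bibitem{Staal} A.~P.~Staal, \emph{The ubiquity of smooth Hilbert schemes}, Math. Z. 296 (2020).

\bibitem{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\end{thebibliography}

\end{document}
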